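# Omitted orders: on the Milner–Sauer conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner and Sauer conjectured in 1981 that a partial order of singular cofinality $\lambda$ has an antichain of cardinality $\mathrm{cf}(\lambda)$. We prove this in ZFC for every partial order which omits some finite partial order. In that case we even get $\mathrm{cf}(\lambda)$ elements no two of which have a common upper bound. The conjecture for orders containing all finite orders is not decided here. Second, we prove the topological relative of the conjecture, again in ZFC, for spaces with a base of finite VC-dimension. Third, we extend Kurepa's inequality for linear orders to regular spaces with a subbase of finite VC-dimension.

## Annotated Content

**§0 Introduction**

**§1 Free sets in partial orders**

> [We pass to a cone all of whose subcones have the same cofinality. There we find arbitrarily large finite sets which are both free and bounded.]

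**§2 The dichotomy**

> [A bounded free set gives a copy of a finite Boolean lattice. We deduce the main theorem and show where it cannot be improved.]

**§3 Dependent families**

> [In a family of finite VC-dimension, a few test sets detect every small cover. The two theorems on spaces follow. This section does not rely on §1 and §2.]

**§4 Concluding Remarks**

## §0. Introduction

### §(0A) What is proved

The cofinality $\mathrm{cf}(P)$ of a partial order $P$ is the least cardinality of a cofinal subset. For a linear order it is never singular. A disjoint union of $\mathrm{cf}(\lambda)$ chains can have singular cofinality $\lambda$, and the following says that this much width is unavoidable.

**Conjecture 0.1** (Milner–Sauer [MS]). If $\mathrm{cf}(P)=\lambda$ is singular, then $P$ has an antichain of cardinality $\mathrm{cf}(\lambda)$.

Call a set a *strong antichain* if no two of its members have a common upper bound. Our main result is:

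**Theorem 0.2.** If $\mathrm{cf}(P)=\lambda$ is singular, then at least one of the following holds:

- (A) $P$ has a strong antichain of cardinality $\mathrm{cf}(\lambda)$;
- (B) every finite partial order embeds into $P$.

So 0.1 holds, for all singular $\lambda$ and with no assumption on cardinal arithmetic, in every class of orders defined by forbidding a finite suborder. This covers the orders of finite dimension and the orders in which the formula $x\le y$ is dependent (NIP); see 2.2.

There is a related problem on spaces, considered by Rinot [R3]: can a hereditarily Lindelöf space have both density and weight $\aleph_{\omega_1}$? We answer it for dependent bases, as defined in 0.7.

**Theorem 0.3.** Assume that the space $X$ has a dependent base, and that its density and weight are the same singular cardinal $\lambda$. Then some family of open sets has no subfamily of cardinality $<\mathrm{cf}(\lambda)$ with the same union.

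No separation axiom is assumed in 0.3. For regular spaces we get a bound which does not mention singular cardinals.

**Theorem 0.4.** If a regular space has a $d$-dependent subbase and cellularity $\le\nu$, where $\nu$ is infinite, then its $\pi$-weight, hence its density, is at most $\nu^{+d}$.

### §(0B) Earlier work

**Discussion 0.5.** 1) Pouzet proved that an order of singular cofinality has an infinite antichain (see [MPo]), which settles 0.1 when $\mathrm{cf}(\lambda)=\aleph_0$. For uncountable cofinality the general results known to me restrict the cardinal. By work of Milner with Sauer, Prikry and Pouzet ([MS], [MPr]; see the account in [R1]) it suffices that $\lambda^{<\mathrm{cf}(\lambda)}=\lambda$. Rinot [R1], [R2] replaced this by weak covering hypotheses, so a counterexample needs large cardinals. In [R3] he treated the topological problem under a hypothesis of the same kind. Here the cardinal is arbitrary, and the restriction is on finite configurations.

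2) The induction in §1 is modelled on Kuratowski's free set theorem [Ku]. Arguments of that kind were used by Ditor [Di] to bound semilattices of finite breadth, and by Bays, Ben-Neria, Kaplan and Simon [BBKS] for dependent cofinal families of finite sets. We need freeness from downward closures, whose cardinality is not controlled. We also need the free set to be bounded, although the order is not directed.

3) The ideal used for 0.3 and the diagonalization $(*)$ in its proof follow the usual treatment of 0.1. The rays of a linear order are $1$-dependent, so 0.4 includes Kurepa's theorem [Kr] that the density of a linearly ordered space is at most the successor of its cellularity.

### §(0C) Basic definitions

**Notation 0.6.** Let $P$ be a partial order.

1) For $Y\subseteq P$ let ${\downarrow}Y=\{x: x\le y\text{ for some }y\in Y\}$. The *cone* of $a$ is ${\uparrow}a=\{x:a\le x\}$.

2) For $S\subseteq P$ let $\mathrm{cf}_P(S)=\min\{|Y|:Y\subseteq P,\ S\subseteq{\downarrow}Y\}$. Thus $\mathrm{cf}(P)=\mathrm{cf}_P(P)$.

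3) Two elements are *compatible* if they have a common upper bound. An *antichain* is a set of pairwise incomparable elements.

4) An *embedding* $h$ satisfies $x\le y\Leftrightarrow h(x)\le h(y)$. We say that $P$ *omits* $Q$ if $Q$ does not embed into $P$.

5) $\nu^{+d}$ is the $d$-th successor of the cardinal $\nu$.

**Definition 0.7.** Let $\mathbb B$ be a non-trivial Boolean algebra and $\mathbb B^+=\mathbb B\setminus\{0\}$.

1) For finite $w\subseteq\mathbb B$, a *$w$-cell* is a meet obtained by taking, for each $g\in w$, either $g$ or its complement. We say $w$ is *independent* if all $2^{|w|}$ choices give a non-zero meet.

2) For $1\le d<\omega$, a family $\mathcal F\subseteq\mathbb B$ is *$d$-dependent* if it has no independent subset of cardinality $d+1$. It is *dependent* if this holds for some $d$. For subsets of a set $X$ we use $\mathbb B=\mathcal P(X)$, and then dependence is equivalent to finite VC-dimension. (Here $d$ bounds a size, not an arity.)

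3) We say $a$ *meets* $b$ if $a\wedge b\ne0$. Let $N(e,w)$ be the number of $w$-cells which meet $e$.

4) $\mathcal F$ has *growth $\le d$* if for some $K<\omega$ we have $N(1,w)\le K|w|^d$ for all finite non-empty $w\subseteq\mathcal F$.

5) $A\subseteq\mathbb B$ is *predense* if every member of $\mathbb B^+$ meets a member of $A$.

**Fact 0.8** (Sauer [Sa], Shelah [Sh]). If $\mathcal F$ is $d$-dependent and $w\subseteq\mathcal F$ is finite, then $N(1,w)\le\sum_{i\le d}\binom{|w|}{i}\le(|w|+1)^d$. In particular $\mathcal F$ has growth $\le d$.

## §1. Free sets in partial orders

### §(1A) Uniform cones

**Observation 1.1.** Let $U\subseteq P$ be upward closed.

1) $\mathrm{cf}(U)\le\mathrm{cf}(P)$, and $\mathrm{cf}_U(S)=\mathrm{cf}_P(S)$ for $S\subseteq U$. Members of $U$ are compatible in $U$ iff they are compatible in $P$.

2) Assume $D$ is a cofinal subset of $U$, and $A$ is maximal among the strong antichains included in $D$. Then every $x\in U$ is compatible with some member of $A$.

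*Proof.* 1) Anything above a member of $U$ belongs to $U$.

2) Choose $b\in D$ above $x$. By maximality $b$ is compatible with a member of $A$, hence so is $x$. $\square_{1.1}$

**Claim 1.2.** Assume $\mathrm{cf}(P)=\lambda$ is singular.

1) For every $\mu<\lambda$ there is $S\subseteq P$ with $|S|<\lambda$ and $\mathrm{cf}_P(S)>\mu$.

2) If $P$ has no strong antichain of cardinality $\mathrm{cf}(\lambda)$, then for some $a\in P$ we have $\mathrm{cf}({\uparrow}b)=\lambda$ for all $b\ge a$.

*Proof.* 1) Write a cofinal set of cardinality $\lambda$ as the union of $\mathrm{cf}(\lambda)$ sets $S_i$, each of cardinality $<\lambda$. If $\mathrm{cf}_P(S_i)\le\mu$ for all $i$, then $\mathrm{cf}(P)\le\mathrm{cf}(\lambda)\cdot\mu<\lambda$, a contradiction.

2) Otherwise $D=\{b:\mathrm{cf}({\uparrow}b)<\lambda\}$ is cofinal in $P$. Let $A$ be maximal among the strong antichains included in $D$, so $|A|<\mathrm{cf}(\lambda)$. By 1.1(2) the set $\bigcup_{b\in A}{\uparrow}b$ is cofinal in $P$. Hence $\mathrm{cf}(P)\le\sum_{b\in A}\mathrm{cf}({\uparrow}b)<\lambda$, a contradiction. $\square_{1.2}$

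### §(1B) Bounded free sets

**Hypothesis 1.3** (until the end of the proof of 2.1).

- (a) $\lambda$ is singular and $\aleph_0\le\nu<\lambda$;
- (b) $P\neq\emptyset$ and every cone of $P$ has cofinality $\lambda$;
- (c) every strong antichain of $P$ has cardinality $\le\nu$.

**Definition 1.4.** Let $F$ map finite subsets of $P$ to subsets of $P$. A finite $u\subseteq P$ is *$F$-free* if $x\notin{\downarrow}F(u\setminus\{x\})$ for every $x\in u$.

If we fix a free set and look for one more element, we cannot ensure that the enlarged set is bounded. So we prepare a small family of free sets, such that every candidate has a common bound with one of them. Only then do we choose the new element.

**The Crucial Claim 1.5.** If (A) then (B), where:

- (A) $n<\omega$, $\mu<\lambda$, $a\in P$ and $F:[P]^{<\aleph_0}\to[P]^{\le\mu}$;
- (B) there are $b\ge a$ and an $F$-free set $u$ with $n$ members such that $a\le x\le b$ for all $x\in u$.

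*Proof.* We use induction on $n$, for all $\mu,a,F$ at once. For $n=0$ let $u=\emptyset$ and $b=a$.

Assume the claim for $n$, and let $\mu,a,F$ be given. Without loss of generality $\mu\ge\nu$. By 1.2(1) applied to ${\uparrow}a$, and by 1.1(1), there is $S$ such that

$(*)_1$ $\quad S\subseteq{\uparrow}a$, $|S|<\lambda$ and $\mathrm{cf}_P(S)>\mu$.

For finite $v\subseteq P$ define
$$F'(v)=S\cup\bigcup_{x\in S}F(v\cup\{x\}).$$
All values of $F'$ have cardinality $\le|S|\cdot\mu<\lambda$. Let $D$ be the set of $c\ge a$ which are upper bounds of some $F'$-free subset of ${\uparrow}a$ with $n$ members.

$(*)_2$ $\quad D$ is cofinal in ${\uparrow}a$.

[Why? Given $a'\ge a$, apply the induction hypothesis to $F'$ and $a'$.]

Let $A$ be maximal among the strong antichains included in $D$. For each $c\in A$ choose a set $v_c$ witnessing $c\in D$. By 1.3(c) the set $Y=\bigcup_{c\in A}F(v_c)$ has cardinality $\le\nu\cdot\mu=\mu$. So by $(*)_1$ we can choose
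$$x\in S\setminus{\downarrow}Y.$$
By $(*)_2$ and 1.1(2) there are $c\in A$ and $b$ with $b\ge x$ and $b\ge c$. Let $u=v_c\cup\{x\}$. All members of $u$ lie between $a$ and $b$.

$(*)_3$ $\quad u$ has $n+1$ members.

[Why? Every value of $F'$ includes $S$, so an $F'$-free set is disjoint from $S$. Hence $x\notin v_c$.]

$(*)_4$ $\quad u$ is $F$-free.

[Why? We have $F(u\setminus\{x\})=F(v_c)\subseteq Y$, and $x\notin{\downarrow}Y$. For $z\in v_c$ we have
$$F(u\setminus\{z\})=F\big((v_c\setminus\{z\})\cup\{x\}\big)\subseteq F'(v_c\setminus\{z\}),$$
and $v_c$ is $F'$-free.]

So $u$ and $b$ are as required. $\square_{1.5}$

## §2. The dichotomy

### §(2A) Embedding the finite orders

**Theorem 2.1.** Under Hypothesis 1.3, every finite partial order embeds into $P$.

*Proof.* An order with $n$ elements embeds into its own power set by $q\mapsto{\downarrow}\{q\}$. So it suffices, for each $n$, to embed $(\mathcal P(u),\subseteq)$ for some set $u$ with $n$ members.

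*Stage A: a substitute for joins.* For finite $w\subseteq P$, the set of upper bounds of $w$ is upward closed, possibly empty. Let $A(w)$ be a maximal strong antichain in it. By 1.3(c) and 1.1(2):

$(*)_1$ $\quad|A(w)|\le\nu$, and every upper bound of $w$ is compatible with a member of $A(w)$.

For finite $v\subseteq P$ let $F(v)$ be the least set which includes $v$ and includes $A(w)$ for each of its finite subsets $w$. Then

$(*)_2$ $\quad|F(v)|\le\nu$, and $v\subseteq v'$ implies $F(v)\subseteq F(v')$.

By 1.5 there is an $F$-free set $u$ with $n$ members which has an upper bound $b_0$.

*Stage B: choosing the images.* List the subsets of $u$ as $\langle v_k:k<2^n\rangle$, so that $v_j\subsetneq v_k$ implies $j<k$. By induction on $k$ we choose $y_k$ and $b_{k+1}$ such that:

- (a) $y_k\in F(v_k)$;
- (b) $y_k$ is an upper bound of $w_k:=v_k\cup\{y_j:v_j\subsetneq v_k\}$;
- (c) $b_{k+1}\ge b_k$ and $b_{k+1}\ge y_k$.

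At step $k$, the element $b_k$ is above all members of $u$ and all $y_j$ with $j<k$. So it is an upper bound of $w_k$. By $(*)_1$ there is $y_k\in A(w_k)$ compatible with $b_k$, and we let $b_{k+1}$ be a common upper bound. This gives (b) and (c). By the induction hypothesis and $(*)_2$ we have $w_k\subseteq F(v_k)$. Hence $A(w_k)\subseteq F(v_k)$, which gives (a).

*Stage C: the map $v_k\mapsto y_k$ is an embedding.* If $v_j\subseteq v_k$, then $y_j\le y_k$ by (b).

Otherwise choose $x\in v_j\setminus v_k$. By (a) and $(*)_2$ we have $y_k\in F(u\setminus\{x\})$, so $x\not\le y_k$ by freeness. But $x\le y_j$ by (b). Hence $y_j\not\le y_k$. $\square_{2.1}$

*Proof of 0.2.* Assume (A) fails, and let $a$ be as in 1.2(2). By 1.1(1), the order ${\uparrow}a$ satisfies 1.3 with $\nu=\mathrm{cf}(\lambda)$. So 2.1 gives (B). $\square_{0.2}$

**Conclusion 2.2.** Assume $\mathrm{cf}(P)=\lambda$ is singular.

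1) $P$ has a strong antichain of cardinality $\mathrm{cf}(\lambda)$ when at least one of the following holds:

- (a) $P$ omits some finite partial order;
- (b) $P$ has finite dimension;
- (c) the family of cones of $P$ is dependent, e.g. $P$ is a suborder of an order definable in a dependent structure.

2) $P$ has an antichain of cardinality $\mathrm{cf}(\lambda)$ when it is the union of fewer than $\mathrm{cf}(\lambda)$ suborders $P_i$, each omitting some finite partial order.

*Proof.* 1) Case (a) is 0.2. Case (b) implies (a), because $\mathcal P(n)$ has dimension $n$. Case (c) implies (a), because in a copy of $\mathcal P(n)$ the cones of the $n$ singletons are independent.

2) Let $C$ be cofinal in $P$ with $|C|=\lambda$. As there are fewer than $\mathrm{cf}(\lambda)$ indices, $\mathrm{cf}_P(C\cap P_i)=\lambda$ for some $i$. The order $C\cap P_i$ then has cofinality at least $\lambda$ and cardinality at most $\lambda$, so its cofinality is $\lambda$. Apply part (1) to it. A strong antichain of a suborder is an antichain of $P$. $\square_{2.2}$

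### §(2B) Limits of the dichotomy

**Example 2.3.** Let $\langle\lambda_i:i<\mathrm{cf}(\lambda)\rangle$ be an increasing sequence of regular cardinals with limit $\lambda$. The disjoint union of chains of lengths $\lambda_i$ has cofinality $\lambda$ and dimension $2$. Its antichains have cardinality $\le\mathrm{cf}(\lambda)$. So the cardinal in 0.2(A) is best possible.

Also, ZFC (if consistent) does not prove 0.2 with (B) strengthened to "$([\omega]^{<\aleph_0},\subseteq)$ embeds into $P$".

**Claim 2.4.** Assume $\mathbf V=\mathbf L$. There is a directed order of cofinality $\lambda=\aleph_{\omega_1}$ which omits $([\omega]^{<\aleph_0},\subseteq)$.

*Proof.* We use a theorem of Devlin and Paris [DP]: if $\mathbf V=\mathbf L$ and $\lambda\not\to(\omega)^{<\omega}_2$, then some algebra on $\lambda$ with countably many operations has no infinite free subset. Here a set is free if none of its members lies in the subalgebra generated by the others. The theorem applies, because the least cardinal with this partition property is inaccessible.

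Let $P$ consist of the finitely generated subalgebras of such an algebra, ordered by inclusion. It is directed and has cardinality $\lambda$. Its members are countable and cover $\lambda$, so $\mathrm{cf}(P)=\lambda$.

Suppose $h$ embeds $[\omega]^{<\aleph_0}$ into $P$. For $n<\omega$ let $M_n=\bigcup\{h(v):n\notin v\}$. This is a directed union, hence a subalgebra. It does not include $h(\{n\})$, since $h(\{n\})$ is finitely generated and is included in no $h(v)$ with $n\notin v$. Choose $a_n\in h(\{n\})\setminus M_n$. For $m\ne n$ we have $a_m\in M_n$. So $\{a_n:n<\omega\}$ is infinite and free, a contradiction. $\square_{2.4}$

## §3. Dependent families

### §(3A) Small covers

In a general space a point has no least neighbourhood, so there are no cones to work with. Instead we bound how long members of a dependent family can go on splitting what was chosen before them.

**Theorem 3.1.** If (A) then (B), where:

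- (A) $\mathcal F\subseteq\mathbb B$ has growth $\le d$, where $d\ge1$, and $\nu$ is an infinite cardinal;
- (B) there is $E\subseteq\mathbb B^+$ of cardinality $\le\nu^{+d}$ such that for every predense $A\subseteq\mathcal F$ of cardinality $\le\nu$ there are $e\in E$ and $g\in A$ with $e\le g$.

*Proof.* Let $\chi=\nu^{+d}$ and let $K\ge 1$ witness the growth. Choose positive integers $n$ and then $t$ such that
$$2^n>Kn^d,\qquad t^{d+1}>K\big((d+1)nt\big)^d.$$
By the first inequality, $\mathcal F$ has no independent subset with $n$ members.

*Stage A.* Toward a contradiction assume (B) fails. Then:

$(*)_1$ Let $E\subseteq\mathbb B^+$ with $|E|\le\chi$, and let $\theta\le\chi$. There are predense sets $A_\alpha\subseteq\mathcal F$ for $\alpha<\theta$, each of cardinality $\le\nu$, such that no member of $A_\alpha$ is above a non-zero member of the subalgebra generated by $E\cup\bigcup_{\beta<\alpha}A_\beta$.

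[Why? Choose $A_\alpha$ by induction on $\alpha$. The subalgebra in question has cardinality $\le\chi$, and its set of non-zero members does not witness (B).]

We prove the following by induction on $r=1,\dots,d+1$.

$\boxplus_r$ For every $E\subseteq\mathbb B^+$ with $|E|\le\chi$ there is $\mathcal G\subseteq\mathcal F$ of cardinality $\le\nu^{+(r-1)}$ such that, for each $e\in E$, some $w\subseteq\mathcal G$ satisfies $|w|\le rnt$ and $N(e,w)\ge t^r$.

This suffices, because $\boxplus_{d+1}$ for $E=\{1\}$ contradicts the choice of $t$.

*Stage B: $r=1$.* Apply $(*)_1$ with $\theta=t$, and let $\mathcal G=\bigcup_{\alpha<t}A_\alpha$. Given $e\in E$, choose $g_\alpha\in A_\alpha$ meeting $e$ for each $\alpha<t$.

Each $g_\alpha$ meets $e\wedge c$ for some $\{g_\beta:\beta<\alpha\}$-cell $c$. By $(*)_1$ it is not above $e\wedge c$. So adding $g_\alpha$ increases the number of cells meeting $e$, and $w=\{g_\alpha:\alpha<t\}$ is as required.

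*Stage C: from $r$ to $r+1$, where $r\le d$.* Let $\mu=\nu^{+(r-1)}$ and $\theta=\mu^+\le\chi$. Given $E$, take $\langle A_\alpha:\alpha<\theta\rangle$ from $(*)_1$ and let $\mathcal H=\bigcup_{\alpha<\theta}A_\alpha$. Apply $\boxplus_r$ to the set of non-zero members of the subalgebra generated by $E\cup\mathcal H$. We get $\mathcal G$ of cardinality $\le\mu$. We shall show that $\mathcal G\cup\mathcal H$, which has cardinality $\le\nu^{+r}$, witnesses $\boxplus_{r+1}$.

Fix $e\in E$. Let $C$ be the set of non-zero elements of the form $e\wedge c'$, where $c'$ is a $v$-cell for some $v\subseteq\mathcal H$ with $|v|\le n$. For $w\subseteq\mathcal G$ with $|w|\le rnt$ let
$$C_w=\{c\in C:N(c,w)\ge t^r\}.$$
There are at most $\mu$ such sets $w$, and by the choice of $\mathcal G$ the sets $C_w$ cover $C$.

For each $w$ we try to choose, by induction on $i<t$, an element $c_i\in C_w$ and ultrafilters $p_{i,j}$ of $\mathbb B$ for $j<t^r$, such that:

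- (a) $c_i\in p_{i,j}$;
- (b) for fixed $i$, the ultrafilters $p_{i,j}$ contain pairwise distinct $w$-cells;
- (c) $c_i\notin p_{i',j}$ whenever $i'<i$.

For any $c_i\in C_w$ there are ultrafilters as in (a) and (b). So we can be stuck only when every member of $C_w$ belongs to one of the finitely many ultrafilters already chosen.

$(*)_2$ If for some $w$ we make all $t$ choices, then $e$ satisfies the demand in $\boxplus_{r+1}$.

[Why? Let $v_i$ witness $c_i\in C$, and let $w'=w\cup\bigcup_{i<t}v_i$. Then $|w'|\le(r+1)nt$. All the $p_{i,j}$ contain $e$. Two of them with the same $i$ disagree on $w$ by (b). If $i'<i$, then $p_{i,j}$ contains $c_i$ while $p_{i',j'}$ does not, so they disagree on $v_i$. Hence $N(e,w')\ge t^{r+1}$.]

*Stage D.* It remains to exclude the case that we are stuck for every $w$. In that case:

$(*)_3$ There is a set $\Pi$ of at most $\mu$ ultrafilters such that every $c\in C$ belongs to some member of $\Pi$.

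For $\alpha<\theta$ choose $g_\alpha\in A_\alpha$ meeting $e$, and let $\tau_\alpha=\{p\in\Pi:g_\alpha\in p\}$.

$(*)_4$ There is $\alpha<\theta$ such that for every finite $\Pi_0\subseteq\Pi$, unboundedly many $\beta<\theta$ satisfy $\tau_\beta\cap\Pi_0=\tau_\alpha\cap\Pi_0$.

[Why? There are at most $\mu$ sets of the form $\{\beta<\theta:\tau_\beta\cap\Pi_0=\Pi_1\}$ with $\Pi_1\subseteq\Pi_0$ finite. As $\theta=\mu^+$, the union of the bounded ones is bounded. Choose $\alpha$ outside this union.]

Fix such an $\alpha$. By induction on $m\le n$ we choose $\alpha<\beta_1<\dots<\beta_m$ such that each of the $2^m$ meets of $g_{\beta_1},\dots,g_{\beta_m}$ or their complements meets $e\wedge g_\alpha$. For $m=0$ this just says $e\wedge g_\alpha\ne0$.

Assume $m<n$ and the choice has been made for $m$. Intersecting those meets with $e\wedge g_\alpha$ gives $2^m$ non-zero elements $c$. Each belongs to $C$, as $m+1\le n$. So by $(*)_3$ each belongs to some $p_c\in\Pi$, and then $p_c\in\tau_\alpha$.

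By $(*)_4$ there is $\beta_{m+1}$, above all the ordinals chosen so far, such that $g_{\beta_{m+1}}$ belongs to every $p_c$. Thus $g_{\beta_{m+1}}$ meets every $c$. By $(*)_1$ its complement also meets every $c$. This completes the step.

For $m=n$ we get an independent subset of $\mathcal F$ with $n$ members, a contradiction. So $(*)_2$ applies, and $\boxplus_{r+1}$ holds. $\square_{3.1}$

### §(3B) Applications to spaces

*Proof of 0.3.* Let $\kappa=\mathrm{cf}(\lambda)$, and let $\langle\lambda_i:i<\kappa\rangle$ be an increasing sequence of infinite cardinals with limit $\lambda$. Every base includes a base whose cardinality is the weight. So we may fix a $d$-dependent base $\mathcal U$ of cardinality $\lambda$.

Let $I$ be the family of sets included in the closure of some set of cardinality $<\lambda$. It is a $\kappa$-complete ideal, and it is proper because the density is $\lambda$.

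$(*)$ If $S\subseteq X$ and $S\notin I$, then some set $Y_S$ of cardinality $\le\kappa$ intersects every $U\in\mathcal U$ with $S\setminus U\in I$.

[Why? For each such $U$ choose $Z_U$ of cardinality $<\lambda$ whose closure includes $S\setminus U$. Enumerate $\mathcal U$ in order type $\lambda$. Let $\mathcal U_i$ consist of those such $U$ which have index $<\lambda_i$ and satisfy $|Z_U|\le\lambda_i$. Every such $U$ belongs to some $\mathcal U_i$. As $S\notin I$, there is $y_i\in S$ outside the closure of $\bigcup\{Z_U:U\in\mathcal U_i\}$. Then $y_i\in U$ for all $U\in\mathcal U_i$. Let $Y_S=\{y_i:i<\kappa\}$.]

By 0.8, the image of $\mathcal U$ in $\mathbb B=\mathcal P(X)/I$ has growth $\le d$. Apply 3.1 with $\nu=\kappa$, and let $\mathcal E$ be a set of representatives for the resulting $E$. Let $Y=\bigcup_{S\in\mathcal E}Y_S$. Since $\lambda$ is a limit cardinal above $\kappa$, we have $|Y|\le\kappa^{+d}<\lambda$. So $\overline Y\in I$.

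If the conclusion of 0.3 fails, then $X\setminus\overline Y$ is the union of fewer than $\kappa$ members of $\mathcal U$. By $\kappa$-completeness their images are predense in $\mathbb B$. So one of them, say $U$, satisfies $S\setminus U\in I$ for some $S\in\mathcal E$. By $(*)$ the set $U$ intersects $Y$, although it is disjoint from $\overline Y$. This is a contradiction. $\square_{0.3}$

*Proof of 0.4.* Let $\mathbb B$ be the complete Boolean algebra of regular open sets, and let $\chi=\nu^{+d}$. For open $U$ write $U^*=\mathrm{int}\,\overline U$. For $1\le m<\omega$ let $\mathcal F_m$ consist of the sets $U^*$, where $U$ is a non-empty intersection of at most $m$ subbasic sets.

$(*)_1$ $\quad\mathcal F_m$ has growth $\le d$.

[Why? The map $U\mapsto U^*$ preserves finite intersections. So any $s$ members of $\mathcal F_m$ lie in the subalgebra generated by at most $ms$ sets $V^*$ with $V$ subbasic. Each $V$ is open and dense in $V^*$. Hence a non-zero cell of the sets $V^*$ contains a point of the corresponding cell of the sets $V$. By 0.8 there are at most $(ms+1)^d$ such cells.]

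By regularity, $\bigcup_m\mathcal F_m$ is a $\pi$-base. So it suffices to fix $m$ and find at most $\chi$ non-zero elements such that every member of $\mathcal F_m$ is above one of them.

For $E\subseteq\mathbb B^+$ with $|E|\le\chi$, let $\mathcal F^E$ be the set of members of $\mathcal F_m$ which are above no member of $E$. Let $b_E=\bigvee\mathcal F^E$. As $E$ increases, $b_E$ decreases.

$(*)_2$ There is $E_0$ of cardinality $\le\chi$ such that $b_E=b_{E_0}$ for all $E\supseteq E_0$ of cardinality $\le\chi$.

[Why? Otherwise, taking unions at limit stages, we get a strictly decreasing sequence of length $\nu^+$ in $\mathbb B$. Its successive differences contradict the bound on the cellularity.]

If $b_{E_0}=0$, then $\mathcal F^{E_0}$ is empty and we are done.

Otherwise let $b=b_{E_0}$. Apply 3.1 to $\mathcal F^{E_0}$ in the algebra of elements $\le b$, getting a set $E_1$. By $(*)_2$ the family $\mathcal F^{E_0\cup E_1}$ has join $b$. By the bound on the cellularity, so does a subfamily of cardinality $\le\nu$. This subfamily is predense below $b$, and none of its members is above a member of $E_1$. That contradicts the choice of $E_1$. $\square_{0.4}$

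## §4. Concluding Remarks

**Discussion 4.1.** Conjecture 0.1 for arbitrary orders is not settled by these arguments. By 2.2(2), if a counterexample is divided into fewer than $\mathrm{cf}(\lambda)$ parts, then one part contains every finite order. The induction in 1.5 gives only finite free sets, and by 2.4 it cannot be extended in ZFC to yield a copy of $[\omega]^{<\aleph_0}$. However, §1 and §2 use only a bound on strong antichains, while a counterexample has a bound on all antichains.

**Question 4.2.** 1) Does 0.1 hold in ZFC for orders omitting $([\omega]^{<\aleph_0},\subseteq)$?

2) A Suslin line shows that the bound in 0.4 can be attained for $d=1$ and $\nu=\aleph_0$. Is it consistent that $\aleph_d$ is attained for every $d$?

## References

[BBKS] M. Bays, O. Ben-Neria, I. Kaplan and P. Simon, *On large externally definable sets in NIP*, arXiv:2205.11792.

[DP] K. J. Devlin and J. B. Paris, *More on the free subset problem*, Ann. Math. Logic 5 (1973).

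[Di] S. Z. Ditor, *Cardinality questions concerning semilattices of finite breadth*, Discrete Math. 48 (1984).

[Ku] K. Kuratowski, *Sur une caractérisation des alephs*, Fund. Math. 38 (1951).

[Kr] Đ. Kurepa, *Ensembles ordonnés et ramifiés*, Publ. Math. Univ. Belgrade 4 (1935).

[MPo] E. C. Milner and M. Pouzet, *On the cofinality of partially ordered sets*, in: Ordered Sets (Banff, 1981), Reidel, 1982.

[MPr] E. C. Milner and K. Prikry, *The cofinality of a partially ordered set*, Proc. London Math. Soc. (3) 46 (1983).

[MS] E. C. Milner and N. Sauer, *Remarks on the cofinality of a partially ordered set, and a generalization of König's lemma*, Discrete Math. 35 (1981).

[R1] A. Rinot, *On the consistency strength of the Milner–Sauer conjecture*, Ann. Pure Appl. Logic 140 (2006).

[R2] A. Rinot, *Antichains in partially ordered sets of singular cofinality*, Arch. Math. Logic 46 (2007).

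[R3] A. Rinot, *On topological spaces of singular density and minimal weight*, Topology Appl. 155 (2007).

[Sa] N. Sauer, *On the density of families of sets*, J. Combin. Theory Ser. A 13 (1972).

[Sh] S. Shelah, *A combinatorial problem; stability and order for models and theories in infinitary languages*, Pacific J. Math. 41 (1972).
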